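\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbf H}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\GG}{\mathbf G}
\newcommand{\MM}{\mathbf M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\tB}{\mathrm B}
\newcommand{\tD}{\mathrm D}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hL}{\widehat{\Lambda}}

\begin{document}

\title{Finite subgroups and hyperbolic manifolds of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
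We give a short proof of the theorem of Belolipetsky and Emery which compares
the volumes of compact and noncompact arithmetic hyperbolic $n$-manifolds for
$n\ge 30$. It treats all these dimensions at once, and needs neither the
orbifolds of minimal volume nor a computer. Like the original proof, it applies
to the compact manifolds whose field of definition is not $\Q$. We point out
that in odd dimensions there are others, which neither proof covers.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{hyperbolic $n$-manifold} is the quotient of $\Hy^n$ by a
torsion-free lattice in $\Isom^+(\Hy^n)$. The smallest hyperbolic $3$-manifold
is compact \cite{GMM}. Belolipetsky and Emery proposed that this happens in no
other dimension:

\begin{conjecture}[\cite{BE14}]\label{conj}
If $n\neq 3$, then every compact hyperbolic $n$-manifold has larger volume than
some noncompact one.
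\end{conjecture}

This is known for $n=2$, $4$ and $6$ (see \cite[Section~1]{BE14}). The main
theorem of \cite{BE14} asserts it for arithmetic manifolds of dimension
$n\ge 30$. We give a new proof, in the following form.

\begin{theorem}\label{thm:main}
For each $n\ge 30$ there is a noncompact arithmetic hyperbolic $n$-manifold
$M^n$ such that $\vol(M^n)<\vol(N)$ for every compact arithmetic hyperbolic
$n$-manifold $N$ whose field of definition is not $\Q$.
\end{theorem}

The condition on the field needs a comment. It is automatic when $n$ is even,
and more generally when $N$ comes from a quadratic form. It is not written in
\cite{BE14}, because that paper builds on \cite{BE12}, where a lattice is taken
to be cocompact exactly when its field of definition is not $\Q$
\cite[Section~2.3]{BE12}. So Theorem~\ref{thm:main} covers every manifold that
the proof in \cite{BE14} covers. For odd $n$, however, skew-hermitian forms over
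rational quaternion division algebras give cocompact lattices defined over $\Q$
(cf.\ \cite[Proposition~3.8]{BBKS}). \emph{We do not prove the conjecture for
this family}, and to that extent we fall short of the literal statement in
\cite{BE14}. The condition cannot simply be deleted: for $n\equiv 3\ (4)$ the
family contains a manifold with exactly the same volume as $M^n$, and $M^n$ is
also the manifold used in \cite{BE14}.

Let us compare the two proofs. The argument of \cite{BE14} starts from the
determination of the smallest compact arithmetic orbifolds in
\cite{Bel04,BE12}. After a machine computation this settles $n\ge 33$. The
dimensions $32$, $30$ and $31$ are then handled one at a time, by listing the
orbifolds of small volume and computing exact denominators of Euler
characteristics, for $n=31$ on a totally geodesic suborbifold. We replace all of
this by one observation. A crude form of the volume estimate of Borel and Prasad
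\cite{BP89} leaves only groups of quadratic forms over $\Q(\sqrt5)$, and each of
their principal arithmetic subgroups lies in one that has a finite group of
isometries of order $7200^6$. No orbifold has to be identified, and the
numerical work reduces to two products of factorials.

Several ingredients are borrowed. The construction of $M^n$ from the primes $2$
and $3$ is that of \cite{BE14}; we only shorten the computation of its volume by
using Iwahori subgroups. Bounding the degree of a manifold cover by the order of
a finite subgroup is a classical device. It is mentioned in
\cite[Section~5.3]{BE14} and set aside there in favor of the Euler
characteristic. Our finite subgroup is produced by the method of Eichler and
Kneser for indefinite lattices (see \cite[Chapter~X]{OM}).

Section~\ref{sec:formula} recalls Prasad's formula, and
Section~\ref{sec:noncompact} constructs $M^n$. The finite subgroup is found in
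Section~\ref{sec:finite}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:overQ}, which is not needed for the
proof, contains the compact example over $\Q$.

\section{The volume formula}\label{sec:formula}

\subsection{}\label{sec:groups}
From now on $n\ge 30$. The group $\Spin(n,1)$ is a double cover of
$\Isom^+(\Hy^n)$, with center $\{\pm1\}$. An arithmetic lattice in it is
commensurable with an arithmetic subgroup of $\GG(k)$. Here the \emph{field of
definition} $k\subset\R$ is totally real, and $\GG$ is an \emph{admissible}
$k$-group: it is simply connected, $\GG(\R)=\Spin(n,1)$, and it is compact at
the other real places. By strong approximation, $\GG(k)$ is dense in the group
of finite ad\`elic points of $\GG$ \cite[Theorem~7.12]{PR}.

If $n=2r$, then $\GG$ has type $\tB_r$ and is the spinor group of a quadratic
form. If $n=2r-1$, it has type $\tD_r$ and is the spinor group of a
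skew-hermitian form over a quaternion $k$-algebra. This algebra splits at the
real places and at every finite place where $\GG$ is quasi-split. If it splits
over $k$, then $\GG$ again comes from a quadratic form (see
\cite[Section~3.3]{BE12}).

Let $d=[k:\Q]$, and let $\ell$ be the smallest extension of $k$ over which $\GG$
is an inner form. For even $n$ we have $\ell=k$. For odd $n$ and $k\neq\Q$ we
have $[\ell:k]=2$, because forms of signatures $(n,1)$ and $(n+1,0)$ have
discriminants of opposite signs. We write $D_k$, $D_\ell$ for the absolute
discriminants and $\Delta=D_\ell/D_k^{[\ell:k]}$ for the norm of the relative
one. At a finite place $v$ of $k$ the ring of integers is $\cO_v$, and the
residue field has $q_v$ elements.

\subsection{}
Let $\mu(\Gamma)$ be the covolume of a lattice $\Gamma\subset\Spin(n,1)$ for the
Haar measure used in \cite{Pra89}, and put $\nu=\vol/\vol(S^n)$. Then
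$\nu(\Gamma\bs\Hy^n)$ equals $2\mu(\Gamma)$ if $-1\in\Gamma$, and $\mu(\Gamma)$
otherwise \cite[Section~2.1]{BE12}.

A coherent collection of parahoric subgroups $P_v\subset\GG(k_v)$ defines the
\emph{principal} arithmetic subgroup $\Lambda_P=\GG(k)\cap\prod_v P_v$. Prasad's
formula \cite[Theorem~3.7]{Pra89} reads
\begin{equation}\label{eq:prasad}
\mu(\Lambda_P)=D_k^{\,n(n+1)/4}\,\Delta^{n/2}\,C_n^{\,d}\prod_v e(P_v),
\end{equation}
where
\[
C_n=\prod_{i=1}^r\frac{m_i!}{(2\pi)^{m_i+1}},\qquad
e(P_v)=\frac{q_v^{(\dim\MM_v+\dim\cM_v)/2}}{|\MM_v(\F_{q_v})|}.
\]
The exponents $m_i$ are $1,3,\dots,2r-1$ for even $n$, and $1,3,\dots,2r-3$,
$r-1$ for odd $n$. The group $\MM_v$ is the reductive quotient of the special
fiber of $P_v$. The group $\cM_v$ is semisimple, of type $\tB_{r-1}$ if $v$
ramifies in $\ell$, and of the same absolute type as $\GG$ otherwise. The two
groups have the same absolute rank $r_v$, and $r_v\ge15$.

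Call $v$ \emph{good} if $\GG$ is quasi-split over $k_v$ and $P_v$ is
hyperspecial (special, when $v$ ramifies in $\ell$). Let $T$ be the finite set
of places that are not good. By \cite[Proposition~2.10(iv)]{Pra89},
\begin{equation}\label{eq:local}
e(P_v)>1\ \text{ for all } v,\qquad
e(P_v)\ge\frac{q_v^{\,r_v+1}}{q_v+1}>q_v^{14}\ \text{ for } v\in T.
\end{equation}

\section{Construction of the noncompact manifold}\label{sec:noncompact}

\subsection{}
Let $\GG$ be an admissible $\Q$-group with $\ell=\Q$ or $\Q(\sqrt{-3})$. Suppose
that $P$ is a coherent collection with $P_p$ hyperspecial for $p\ge5$ and
Iwahori for $p=2,3$. For $p=2,3$ replace $P_p$ by the kernel $P_p^*$ of the
surjection $P_p\to\MM_p(\F_p)$, which is a pro-$p$ group. This defines a
subgroup $\Lambda^*\subset\Lambda_P$. Put $s_n=\lfloor(n+1)^2/4\rfloor$.

\begin{lemma}\label{lem:upper}
The quotient $\Lambda^*\bs\Hy^n$ is a manifold. Its volume depends only on $n$
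and $\ell$, and $\nu(\Lambda^*\bs\Hy^n)<2\cdot6^{s_n}C_n$.
\end{lemma}

\begin{proof}
The group $\Lambda^*$ embeds both in a pro-$2$ group and in a pro-$3$ group, so
it is torsion-free. In particular it maps injectively to $\Isom^+(\Hy^n)$, and
$\nu(\Lambda^*\bs\Hy^n)=\mu(\Lambda^*)$.

By strong approximation, $\mu(\Lambda^*)$ is given by \eqref{eq:prasad} with
$e(P_p)$ multiplied by $|\MM_p(\F_p)|$ for $p=2,3$. For an Iwahori subgroup
$\MM_p$ is a torus of dimension $r_p$, so the new factor is
$p^{(r_p+\dim\cM_p)/2}$. This is $p^{s_n}$ if $p$ is unramified in $\ell$.
Otherwise $p=\Delta=3$ and $n=2r-1$. The factor is then $3^{r(r-1)}$, and its
product with $\Delta^{n/2}$ is $3^{s_n-1/2}$. For $p\ge5$ we have
$e(P_p)=\prod_i(1\pm p^{-m_i-1})^{-1}$, with signs determined by $\ell$. The
product of these factors is at most $\zeta(r)\prod_{j\ge1}\zeta(2j)<1.01\cdot1.83<2$.
\end{proof}

\subsection{}
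Let $\GG$ be the spinor group of $-ax_0^2+x_1^2+\dots+x_n^2$, where $a=3$ if
$n\equiv3\ (4)$ and $a=1$ otherwise. Then $\ell=\Q(\sqrt{-3})$ in the first case
and $\ell=\Q$ in the second. The stabilizer of $\Z_p^{n+1}$ is hyperspecial for
$p\ge5$, so Lemma~\ref{lem:upper} applies. We define $M^n=\Lambda^*\bs\Hy^n$.
This arithmetic manifold is noncompact, since the form is isotropic over $\Q$.

\section{A large finite subgroup}\label{sec:finite}

\subsection{}
In this section $k=\Q(\sqrt5)$. Its narrow class number is one, so every nonzero
ideal has a totally positive generator. We write $L(c)$ for a quadratic lattice
$L$ with its form multiplied by $c$, and $U$ for $\cO_v^2$ with the form $xy$.
The isometry class of $U(c)$ depends only on the valuation of $c$.

Let $\cI$ be the ring of icosians, with the totally positive definite form
$\Nrd$ (see \cite[Chapter~8]{CS}). It is a maximal order in the quaternion
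algebra $(-1,-1)_k$, which splits at every finite place. Hence
\begin{equation}\label{eq:icos}
\cI_v\cong(\mathrm{M}_2(\cO_v),\det)\cong U\perp U\quad\text{for every finite } v.
\end{equation}
The ring $\cI$ has $120$ elements of norm $1$. The maps $x\mapsto axb^{-1}$,
with $a$ and $b$ among them, form a group of $120^2/2=7200$ isometries of
$\cI(c)$. They lift to $k$-points of the spinor group, as these are the pairs of
quaternions of norm $1$.

\subsection{}
We need one fact about a quadratic space $V_v$ over $k_v$, with uniformizer
$\pi_v$. \emph{Every compact subgroup of $\mathrm O(V_v)$ preserves a lattice of
the form}
\begin{equation}\label{eq:shape}
U^{a}\perp U(\pi_v)^{b}\perp L_0,\qquad L_0\text{ anisotropic}.
\end{equation}
Indeed, such a subgroup fixes a point of the building. By
\cite[Section~2]{BT87}, in any residue characteristic, this point is a norm on
$V_v$ that is split by a Witt decomposition. Its unit ball has the form
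\eqref{eq:shape}.

\begin{prop}\label{prop:finite}
Let $\GG=\Spin(V)$ be admissible, where $V$ is a quadratic space over
$\Q(\sqrt5)$. Then each principal arithmetic subgroup $\Lambda_P$ is contained
in a principal arithmetic subgroup $\Lambda'$ whose image in $\Isom^+(\Hy^n)$
has a subgroup of order $7200^6$.
\end{prop}

\begin{proof}
Scale the form so that its signatures are $(n,1)$ and $(n+1,0)$. For each $v$
choose a $P_v$-stable lattice $L_v$ as in \eqref{eq:shape}. For almost all $v$
we can take the span of a fixed basis of $V$, which is unimodular and has $b=0$.
The $L_v$ are then the completions of a lattice $L\subset V$. Enlarge the
stabilizer of each $L_v$ in $\GG(k_v)$ to a parahoric subgroup, and let
$\Lambda'\supset\Lambda_P$ be the resulting principal arithmetic subgroup.

In \eqref{eq:shape} the rank of $L_0$ is at most $4$, so $a+b\ge14$ and
$\lfloor a/2\rfloor+\lfloor b/2\rfloor\ge6$. By \eqref{eq:icos}, $L_v$ has an
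orthogonal summand made of six lattices, each isometric to $\cI_v$ or
$\cI_v(\pi_v)$, and for almost all $v$ only the first kind occurs. Choose
totally positive $c_1,\dots,c_6\in k$ whose valuations match these six scalings
at every $v$, and put
\[
E=\cI(c_1)\perp\dots\perp\cI(c_6).
\]
Then $E_v$ is isometric to an orthogonal summand of $L_v$ for every finite $v$.
As $E$ is totally positive definite of rank $24\le n$, the Hasse--Minkowski
theorem lets us assume that $E\subset V$. Let $W$ be its orthogonal complement.

By Witt's theorem there are $g_v\in\mathrm O(V_v)$ such that $E_v$ is an
orthogonal summand of $g_vL_v$. We can take $g_v=1$ whenever $E_v\subset L_v$
and both are unimodular, which is the case for almost all $v$. Since
$\dim W\ge3$, the group $\mathrm O(W_v)$ has elements of every determinant and
spinor norm \cite[91:6]{OM}. Multiplying $g_v$ on the left by one of them, we
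may assume that $g_v$ comes from $\GG(k_v)$. Strong approximation now gives
$g\in\GG(k)$ with $gL_v=g_vL_v$ for all $v$.

Thus $g^{-1}E$ is an orthogonal summand of $L$. The groups of order $7200$
attached to its six factors generate their direct product. This product
preserves $L$ and lifts to $\GG(k)$, so it lies in the image of $\Lambda'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
Let $k\neq\Q$, let $\Lambda=\Lambda_P$ be principal, and let $\hL$ be its
normalizer in $\Spin(n,1)$. Denote by $S$ the union of $T$ and the set of finite
places that ramify in $\ell$. The next lemma is a rough version of the estimates
in \cite[Sections~2, 5 and 6]{BP89}, and we prove it by their method.

\begin{lemma}\label{lem:index}
$[\hL:\Lambda]\le2\cdot16^{d+|S|}D_k^2\,\Delta$.
\end{lemma}

\begin{proof}
Let $Z$ be the center of $\GG$. The image of $\hL$ in the adjoint group consists
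of $k$-points \cite[Proposition~1.2]{BP89}, so there is a coboundary map
$\hL\to H^1(k,Z)$ with kernel $\hL\cap\GG(k)$. As $\Lambda$ is dense in each
$P_v$, the group $\hL$ normalizes each $P_v$. A parahoric subgroup is its own
normalizer in $\GG(k_v)$, hence the kernel is $\Lambda$.

The group $Z$ is $\mu_2$, or $\mathrm R_{\ell/k}\,\mu_2$, or the kernel of the
norm $\mathrm R_{\ell/k}\,\mu_4\to\mu_4$ \cite[Section~6.5]{PR}. Since
$\mu_4(k)=\{\pm1\}$, we get in each case a homomorphism
$H^1(k,Z)\to\ell^\times/\ell^{\times m}$, with $m=2$ or $4$, whose kernel has
order at most $2$. For $v\notin S$, the subgroup $P_v$ is the group of
$\cO_v$-points of a semisimple $\cO_v$-model of $\GG$. Its normalizer in the
adjoint group is the group of $\cO_v$-points of the adjoint model, and the
coboundary sends these to classes of units. So the image of $\hL$ in
$\ell^\times/\ell^{\times m}$ consists of classes whose valuations outside $S$
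are divisible by $m$. By the $S$-unit theorem there are at most $m^th_\ell$ such
classes. Here $h_\ell$ is the class number, and $t\le2(d+|S|)$ counts the places
of $\ell$ that are infinite or lie over $S$.

It remains to see that $h_\ell\le D_\ell$, for $D_\ell\le D_k^2\Delta$. Let
$\ell$ have degree $u$ and $w$ complex places. Every ideal class contains an
integral ideal of norm at most $x=(4/\pi)^w\,u!\,u^{-u}\sqrt{D_\ell}$. Hence
$h_\ell\le\zeta_\ell(2)x^2\le(\pi^2/6)^ux^2$. This is less than $D_\ell$ if
$\ell$ is real quadratic or $u\ge3$.
\end{proof}

\subsection{}
Put $B_n=5^{n(n+1)/4-2}(C_n/16)^2$. Lemma~\ref{lem:upper} says that
\begin{equation}\label{eq:upper}
\nu(M^n)<R_nB_n,\qquad\text{where }
R_n=\frac{12800\cdot6^{s_n}}{5^{n(n+1)/4}\,C_n}.
\end{equation}

\begin{lemma}\label{lem:numbers}
For $n\ge30$ we have $C_n>16$. Moreover, $R_n<3\cdot10^{20}$ if $n$ is even, and
$R_n<5\cdot10^{22}$ if $n$ is odd.
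\end{lemma}

\begin{proof}
We have $C_{30}=(2\pi)^{-240}\prod_{j=1}^{15}(2j-1)!$ and
$C_{31}=(2\pi)^{-16}\,15!\,C_{30}$. Adding logarithms gives
\[
\begin{array}{c|c|c}
n&\log_{10}C_n&\log_{10}R_n\\ \hline
30&7.999\ldots&20.353\ldots\\
31&7.345\ldots&22.624\ldots
\end{array}
\]
which proves these two cases. The ratio $C_{n+2}/C_n$ is $(n+1)!/(2\pi)^{n+2}$
for even $n$, and half of this for odd $n$. So for $n\ge30$,
\[
\frac{R_{n+2}}{R_n}=\sqrt5\,\Bigl(\frac65\Bigr)^{n+2}\frac{C_n}{C_{n+2}}
<\frac{5\cdot8^{n+2}}{(n+1)!}<1.
\]
Thus $R_{n+2}<R_n$ and $C_{n+2}>C_n$.
\end{proof}

\subsection{}
Let $N$ be as in the theorem, and let $\Gamma$ be the full inverse image of
$\pi_1(N)$ in $\Spin(n,1)$. It lies in a maximal arithmetic lattice, and any
such lattice is the normalizer $\hL$ of a principal arithmetic subgroup
$\Lambda$ \cite[Proposition~1.4(iv)]{BP89}. Define $X$ and $Q$ by
\[
\mu(\Gamma\cap\Lambda)=X\cdot D_k^{\,n(n+1)/4}\Delta^{n/2}C_n^{\,d},
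\qquad Q=\Delta\prod_{v\in T}q_v.
\]
By \eqref{eq:prasad} and \eqref{eq:local} we have $\Delta^{14}X\ge Q^{14}$, and
clearly $Q\ge\prod_{v\in S}q_v$. Since
$[\Gamma:\Gamma\cap\Lambda]\le[\hL:\Lambda]$, Lemma~\ref{lem:index} gives
\[
\nu(N)=2\mu(\Gamma)\ge
D_k^{\,n(n+1)/4-2}\Bigl(\frac{C_n}{16}\Bigr)^{d}\,\frac{\Delta^{n/2-1}X}{16^{|S|}}.
\]
Using $d\ge2$, $D_k\ge5$, $C_n>16$ and $n\ge30$, we obtain
\[
\nu(N)\ge YB_n,\qquad\text{where }
Y=\Bigl(\frac{D_k}{5}\Bigr)^{230}\frac{\Delta^{14}X}{16^{|S|}}.
\]
By \eqref{eq:upper} it suffices to show that $Y>R_n$.

If $k\neq\Q(\sqrt5)$, then $D_k\ge8$. As $16^{|S|}\le Q^4$, we get
$Y\ge(8/5)^{230}>10^{46}>R_n$.

Let now $k=\Q(\sqrt5)$. The three smallest values of $q_v$ are $4$, $5$ and $9$,
each taken once. In particular $16^{|S|}\le Q^2$. So if $Q\ge80$, then
$Y\ge80^{12}>6\cdot10^{22}>R_n$.

Suppose finally that $Q<80$, so that $|S|\le2$. We claim that $\GG$ comes from a
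quadratic form. This is clear for even $n$. For odd $n$, some finite place
ramifies in $\ell$ because $k$ has narrow class number one. Hence $\Delta\ge4$,
which forces $|T|\le1$. The quaternion algebra of Section~\ref{sec:groups} is
then ramified at no more than one place, so it splits. This proves the claim.

Take $\Lambda'\supset\Lambda$ as in Proposition~\ref{prop:finite}. The image of
$\Gamma\cap\Lambda$ in $\Isom^+(\Hy^n)$ is torsion-free, so
$[\Lambda':\Gamma\cap\Lambda]\ge7200^6$. Applying \eqref{eq:prasad} and
\eqref{eq:local} to $\Lambda'$, we find that $X\ge7200^6$. Therefore
\[
Y\ge\Delta^{14}\cdot7200^6/16^2>5\cdot10^{20}\,\Delta^{14}.
\]
By Lemma~\ref{lem:numbers} this exceeds $R_n$ for even $n$, and also for odd
$n$, where $\Delta\ge4$. Theorem~\ref{thm:main} is proved. \qed

\section{Compact manifolds defined over $\Q$}\label{sec:overQ}

\begin{prop}\label{prop:overQ}
Let $n\equiv3\ (4)$, $n\ge31$. There is a compact arithmetic hyperbolic
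$n$-manifold, defined over $\Q$, whose volume equals $\vol(M^n)$.
\end{prop}

\begin{proof}
Write $n=2r-1$, so that $r$ is even. Let $A$ be the rational quaternion algebra
with $i^2=-1$, $j^2=3$ and $ij=-ji$. It is ramified exactly at $2$ and $3$. Let
$\GG$ be the spinor group of the skew-hermitian form
$h=\langle j,i,\dots,i\rangle$ on $A^r$.

Over a field that splits $A$, a form $\langle\delta\rangle$ corresponds to a
binary quadratic form of determinant $\Nrd(\delta)$. Over $\R$, therefore,
$\langle j\rangle$ is indefinite, while the copies of $\langle i\rangle$ are
definite of the same sign. So $\GG(\R)=\Spin(n,1)$. The discriminant of $h$ is
$(-1)^r(-3)=-3$, so $\ell=\Q(\sqrt{-3})$. An isotropic vector of $h$ would give
a totally isotropic plane in signature $(n,1)$, which is impossible. Hence $\GG$
is anisotropic over $\Q$, and its arithmetic subgroups are cocompact by
Godement's criterion.

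For $p\ge5$ we have $\Z_p[i,j]\cong\mathrm M_2(\Z_p)$, and $h$ is unimodular
over this ring. The stabilizer of $\Z_p[i,j]^r$ is therefore hyperspecial.
Lemma~\ref{lem:upper} now provides a compact manifold with the same $n$ and
$\ell$ as $M^n$, and so with the same volume.
\end{proof}

Proposition~\ref{prop:overQ} does not contradict Conjecture~\ref{conj}, since
there may be noncompact manifolds smaller than $M^n$. It does show that the
inequality $\vol(M^n)<\vol(N)$, on which both \cite{BE14} and the present paper
rest, fails for some compact $N$ defined over $\Q$. For such $N$, which exist
only in odd dimensions, we have to leave the conjecture open.

\end{document}
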